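\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{RANDOM CYCLES AND THE AUBRY SET OF WEAKLY COUPLED HAMILTON--JACOBI SYSTEMS:\\ SHARP CONDITIONS ON THE RETURN TIME}
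\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize through random cycles the Aubry set of a weakly coupled system of convex coercive Hamilton--Jacobi equations. The coupling may depend on the position and vanish on part of the torus. We determine exactly the families of time windows to which the cycles can be confined. Deterministic return times do not suffice, nor do the return times announced in advance that were proposed by Ibrahim, Siconolfi and Zabad, whose theorem we correct and extend. We also exhibit analytic Tonelli systems with no differentiable critical subsolution.
\end{abstract}

\section{Introduction}

This paper is about the dynamical meaning of the Aubry set for the systems
\[
H_i(x,Du_i)+\sum_{j=1}^m a_{ij}(x)\,u_j(x)=\alpha\quad\text{in }\T^N,\qquad i\in\{1,\dots,m\}.
\]
The Hamiltonians are continuous, and convex and coercive in the momentum. The coupling matrix $A(x)=(a_{ij}(x))$ is, at each point, the opposite of the generator of a Markov chain.

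It is known from \cite{CLLN}, \cite{MT} that such systems have a critical value $\beta$, as a single Eikonal equation does. Davini and Zavidovique \cite{DZ}, assuming $A(x)$ irreducible at every point, introduced the Aubry set $\A$. It is made up of the points near which no critical subsolution is strict. For a single equation, a point lies in the Aubry set precisely when it is the base of cycles of arbitrarily small action and of duration at least $\eps$, with $\eps>0$ fixed; see \cite{FS2}. One would like the same description for systems.

For constant coupling and superlinear Hamiltonians, an action functional on random curves was defined by Mitake, Siconolfi, Tran and Yamada \cite{MSTY}. The duration of a curve is there a stopping time $\tau$ of the underlying Markov chain. The work closest to ours is by Ibrahim, Siconolfi and Zabad \cite{ISZ}. Its main result states, in the same setting, that $y\in\A$ if and only if the action has infimum zero over the cycles based at $y$ with $\tau\gg\eps$. This notation means that $\tau-\eps$ is again a stopping time, so that the return to $y$ is announced a time $\eps$ in advance.

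The ``if'' part of that statement is correct, but the ``only if'' part is not. Once the return time has been announced, the control must compensate the switchings which occur afterwards, and this has a cost. In Theorem \ref{obstr} we give, for every constant irreducible coupling, quadratic Hamiltonians for which $\A=\T^N$ while the infimum is positive at every point. The same example rules out deterministic return times.

We prove that the right condition is simply $\tau\ge\eps$. The result comes in two forms, Theorems \ref{main1} and \ref{main2}, and goes beyond the statement of \cite{ISZ} in the following respects.
\begin{itemize}
\item The Hamiltonians need only be coercive. The coupling may depend on $x$, and need not be irreducible at any single point. This is weaker than the assumptions of \cite{DZ} as well.
\item The cycles can be closed in the index as well as in the position. The criterion then involves the action alone, with no auxiliary vector.
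\item On $\A$, a cycle of action at most $\delta$ can be made to end in any prescribed window $[S,S+W]$, with $W$ depending on $\delta$ but not on $S$. Outside $\A$, the action is bounded below by a positive multiple of the expectation of $\min\{\tau,1\}$, and the truncation cannot be dropped.
\item A family of time windows yields a characterization of $\A$ for all systems if and only if the windows stay away from $0$ and have unbounded lengths; see Theorem \ref{windows}.
\end{itemize}

One motivation given in \cite{ISZ} for the study of cycles was the problem of regular critical subsolutions. For a single Tonelli Hamiltonian these exist, of class $C^1$ by \cite{FS1} and $C^{1,1}$ by \cite{B}, and all critical subsolutions are differentiable on the Aubry set. For systems the question is raised again in \cite{DSZ}, and in \cite{SZ}, where partial positive results are obtained. We answer it in the negative in Theorem \ref{nosmooth}.

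Our cycles are built in two phases. We first follow an almost optimal feedback for a critical solution, for as long as we wish, and then return to the base point along one of finitely many arcs. The first phase adapts the sampled feedbacks of \cite{CLSS}; for constant coupling, exact minimizers on deterministic intervals are constructed in \cite{DSZ}. The second phase rests on an extension of the representation formula for maximal subsolutions of \cite{MSTY}.

Section \ref{setting} contains the assumptions and the PDE preliminaries. In Section \ref{estimates} we estimate the action, and in Section \ref{construction} we construct the cycles. The characterization is proved in Section \ref{charact} and its sharpness in Section \ref{sharp}. Section \ref{regular} deals with regular subsolutions. The probabilistic frame is described in Appendix \ref{random}.

\section{Assumptions and preliminary results}\label{setting}

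For $m\ge2$ and $\alpha\in\R$ we write the system as
\begin{equation}\label{HJ}\tag{HJ$\alpha$}
H_i(x,Du_i)+(A\uu)_i(x)=\alpha\quad\text{in }\T^N=\R^N/\mathbb Z^N,\qquad i\in\{1,\dots,m\},
\end{equation}
where $(A\uu)_i(x)=\sum_ja_{ij}(x)u_j(x)$. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] each $H_i:\T^N\times\R^N\to\R$ is continuous;
\item[(H2)] each $H_i(x,\cdot)$ is convex;
\item[(H3)] $H_i(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$;
\item[(A1)] the $a_{ij}$ are continuous, and $a_{ij}\le0$ for $i\ne j$;
\item[(A2)] $\sum_ja_{ij}(x)=0$ for all $i$ and $x$;
\item[(A3)] for every nonempty $I\subsetneq\{1,\dots,m\}$ there are $i\in I$, $j\notin I$ and $x\in\T^N$ with $a_{ij}(x)<0$.
\end{itemize}
The matrix $A(y)$ is \emph{irreducible} if one can always take $x=y$ in (A3). We set $\Lambda=\max_{i,x}a_{ii}(x)$. We denote by $\mathbf e_1,\dots,\mathbf e_m$ the canonical basis of $\R^m$, and by $\one$ its sum.

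By (H1)--(H3) there are $r,C_0>0$ with $H_i(x,p)\ge r|p|-C_0$. The Lagrangians
\[
L_i(x,q)=\sup_{p}\{p\cdot q-H_i(x,p)\}
\]
are lower semicontinuous and bounded from below. They may take the value $+\infty$, but they are bounded on $\T^N\times\{|q|\le r\}$.

Subsolutions and solutions are continuous and are meant in the viscosity sense. As always in the convex coercive case, the subsolutions are the Lipschitz functions satisfying the inequalities almost everywhere. Their class is stable under addition of multiples of $\one$, convex combinations, uniform limits, and suprema of bounded equi-Lipschitz families; see for instance \cite[Section 1]{DZ}. Irreducibility plays no role in these facts.

\begin{proposition}\label{compact}
For every $\alpha$ there is $\ell$ such that any subsolution $\uu$ of \eqref{HJ} is $\ell$-Lipschitz and satisfies $|u_i(x)-u_j(z)|\le\ell$ for all $i,j,x,z$. There is a least value $\beta$ of $\alpha$ for which subsolutions exist.
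\end{proposition}

\begin{proof}
Let $M=\max_{i,x}u_i(x)$, $w_i=M-u_i\ge0$ and $C_1=C_0+|\alpha|$. By (A2),
\[
r|Dw_i|+\sum_{j\ne i}|a_{ij}|\,w_j\le C_1+\Lambda w_i\quad\text{a.e.}
\]
Hence $\log(C_1+\Lambda w_i)$ is $\Lambda/r$-Lipschitz, and a bound for $w_i$ at one point gives a bound on $\T^N$. By continuity $|a_{ij}|w_j\le C_1+\Lambda w_i$ everywhere, so a bound for $w_i$ gives a bound for $w_j$ at some point whenever $a_{ij}\not\equiv0$. One of the $w_i$ vanishes somewhere. By (A3), all the $w_i$, and then their gradients, are bounded independently of $\uu$.

At a point where $u_i=M$ we have $0\in D^+u_i$ and $(A\uu)_i\ge0$, so that $\alpha\ge-C_0$. For large $\alpha$, the function $\uu=0$ is a subsolution. The last assertion now follows from the Ascoli theorem.
\end{proof}

Subsolutions and solutions at the level $\beta$ are called \emph{critical}. We denote by $F_\beta(y)\subset\R^m$ the set of the values taken at $y$ by critical subsolutions.

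\begin{definition}
The component $u_k$ of a critical subsolution $\uu$ is \emph{strict at $y$} if, for some $\theta>0$, we have $H_k(x,Du_k)+(A\uu)_k\le\beta-\theta$ a.e.\ near $y$. We let $\A_k$ be the set of points at which no critical subsolution has strict $k$-th component. The \emph{Aubry set} is $\A=\A_1\cup\dots\cup\A_m$.
\end{definition}

\begin{proposition}\label{aubry}
A point $y$ is outside $\A$ if and only if some critical subsolution has all its components strict at $y$. The set $\A$ is nonempty. If $y\in\A$ and $A(y)$ is irreducible, then $y\in\A_k$ for every $k$.
\end{proposition}

\begin{proof}
For the first assertion we average $m$ subsolutions. If $\A$ were empty, compactness and a further finite average would give a subsolution at a level below $\beta$.

Suppose that $u_j$ is strict at $y$ and that $a_{ij}(y)<0$. Add to $u_j$ a smooth nonnegative function which is positive at $y$, is supported near $y$, and has small $C^1$ norm. The $j$-th inequality is preserved, the others can only improve, and the $i$-th becomes strict at $y$. Therefore $I=\{k\mid y\in\A_k\}$ satisfies $a_{ij}(y)=0$ for all $i\in I$, $j\notin I$. This proves the last assertion.
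\end{proof}

When $A(x)$ is irreducible for every $x$, our $\A$ is thus the Aubry set of \cite{DZ}, \cite{MSTY}, \cite{ISZ}, since the first assertion above is known to characterize that set \cite[Theorem 3.13]{DZ}.

The next lemma is the usual step of Perron's method.

\begin{lemma}\label{bump}
Let $\uu$ be a critical subsolution whose $i$-th component fails the supersolution test at $x_0$. By changing only $u_i$, and only in an arbitrarily small neighborhood of $x_0$, one obtains a critical subsolution $\tilde\uu$ with $\tilde u_i(x_0)>u_i(x_0)$ and $\tilde u_i$ strict at $x_0$.
\end{lemma}

\begin{proof}
There is a $C^1$ function $\varphi$ touching $u_i$ strictly from below at $x_0$, with $H_i(x_0,D\varphi(x_0))+(A\uu)_i(x_0)<\beta$. Take a small ball $B$ centered at $x_0$, and then $\eta,\theta>0$, such that $\varphi+\eta<u_i$ near $\partial B$ and
\[
H_i(x,D\varphi)+a_{ii}(\varphi+\eta)+\sum_{j\ne i}a_{ij}u_j\le\beta-\theta\quad\text{in }B.
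\]
Replace $u_i$ by $\max\{u_i,\varphi+\eta\}$ in $B$. The other inequalities are preserved by (A1).
\end{proof}

Following \cite{DZ}, for given $y$ and $k$ we set
\begin{equation}\label{Phi}
\Phi_i(x)=\sup\{u_i(x)\mid \uu\text{ critical subsolution},\ u_k(y)\le0\}.
\end{equation}
By Proposition \ref{compact}, $\Phi$ is a critical subsolution, and $\Phi_k(y)=0$.

\begin{proposition}\label{Phisol}
If $y\in\A_k$, then $\Phi$ is a critical solution.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{bump} applies to $\Phi$ at some $(x_0,i)$. If $(x_0,i)\ne(y,k)$, this contradicts the maximality of $\Phi$. If $(x_0,i)=(y,k)$, it contradicts $y\in\A_k$.
\end{proof}

We turn to the action; the terminology is explained in Appendix \ref{random}. An initial point $x$ and a control $\Xi$ determine the random curve $\gamma(t)=x+\int_0^t\Xi\,ds$ in $\T^N$. They also determine probabilities $\PP_i$ under which the index $\omega(t)$ starts from $i$ and jumps from $j$ to $l$ at the rate $-a_{jl}(\gamma(t))$. For a probability vector $\ba$ we put $\PP_\ba=\sum_ia_i\PP_i$. The corresponding expectations are $\E_i$ and $\E_\ba$, and ``a.s.'' refers to all the $\PP_i$. For stopping times $\sigma\le\tau$ we write
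\[
J(\sigma,\tau)=\int_\sigma^\tau\big(L_{\omega(s)}(\gamma(s),-\Xi(s))+\beta\big)\,ds,\qquad J(\tau)=J(0,\tau).
\]

\begin{definition}
An \emph{arc} from $x$ to $y$ is a pair $(\Xi,\tau)$ such that $\E_i\tau<\infty$ for all $i$ and $\gamma(\tau)=y$ a.s. It is \emph{bounded} if $\tau$ is bounded, and it is a \emph{cycle} based at $y$ if $x=y$. As in \cite{ISZ}, a \emph{characteristic vector} of a cycle is a probability vector $\ba$ with $\PP_\ba(\omega(\tau)=j)=a_j$ for all $j$.
\end{definition}

Every cycle has a characteristic vector, because the matrix with entries $\PP_i(\omega(\tau)=j)$ is stochastic. For such a vector, and any $\bb\in\R^m$,
\begin{equation}\label{charid}
\E_\ba J(\tau)=\sum_ia_i\,\E_i\big[J(\tau)-b_i+b_{\omega(\tau)}\big].
\end{equation}

\section{Estimates for the action}\label{estimates}

We begin with a lower bound. For constant coupling its first part is in \cite{MSTY}. We write $\tau\wedge1=\min\{\tau,1\}$.

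\begin{proposition}\label{lower}
Let $\uu$ be a critical subsolution, $x$ an initial point, $\Xi$ a control and $\tau$ a stopping time with $\E_k\tau<\infty$. Then
\[
\E_k\big[J(\tau)+u_{\omega(\tau)}(\gamma(\tau))\big]-u_k(x)\ge0.
\]
If $u_k$ is strict at $x$, the left-hand side is at least $c\,\E_k[\tau\wedge1]$, where $c>0$ does not depend on $\Xi$ and $\tau$.
\end{proposition}

\begin{proof}
Let $\uu^\eta$ be a mollification of $\uu$ at scale $\eta$. By Jensen's inequality and uniform continuity, $H_i(z,Du_i^\eta)+(A\uu^\eta)_i\le\beta+\nu_\eta$ on $\T^N$, with $0\le\nu_\eta\to0$. Hence
\[
\Delta_i(z,q):=L_i(z,-q)+\beta+\nu_\eta+Du^\eta_i(z)\cdot q-(A\uu^\eta)_i(z)\ge0 .
\]
We apply Dynkin's formula \eqref{dynkin} at the times $\tau\wedge n$ and let $n\to\infty$. This is legitimate because the $L_i$ are bounded below and $\E_k\tau<\infty$. We find
\begin{equation}\label{defect}
\E_k\big[J(\tau)+u^\eta_{\omega(\tau)}(\gamma(\tau))\big]-u^\eta_k(x)+\nu_\eta\E_k\tau=\E_k\int_0^\tau\Delta_{\omega(s)}(\gamma(s),\Xi(s))\,ds .
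\end{equation}
The first assertion follows as $\eta\to0$.

Let now $u_k$ be strict at $x$. There are $\theta>0$ and $\rho\in(0,1/2)$ such that $\Delta_k\ge\theta$ on $B(x,\rho)\times\R^N$ for all small $\eta$. Choosing $p=Du_k^\eta(z)-q/|q|$ in the definition of $L_k(z,-q)$, we also get $\Delta_k(z,q)\ge|q|-C$. Consequently
\[
\Delta_k(z,q)\ge c_1(1+|q|)\quad\text{on }B(x,\rho)\times\R^N,
\]
with $c_1>0$ independent of $\eta$.

Let $t_0$ be the value of $\tau\wedge1$ on the path constantly equal to $k$, and let $G=\{\omega=k\text{ on }[0,t_0]\}$. Since $\tau$ is a stopping time, $\tau\wedge1=t_0$ on $G$. Moreover $\PP_k(G)\ge e^{-\Lambda t_0}$, so that
\[
\E_k[\tau\wedge1]\le(1+\Lambda)\,t_0 .
\]
On $G$, during $[0,t_0]$, the curve either stays in $B(x,\rho)$ or covers a length at least $\rho$ inside this ball. In both cases the integral in \eqref{defect} is at least $c_1\rho\,t_0$. Letting $\eta\to0$ we conclude with $c=c_1\rho\,e^{-\Lambda}/(1+\Lambda)$.
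\end{proof}

Upper bounds need some care, since a velocity which is allowed for one index or position can have infinite cost for another. For $q\in\R^N$, we call \emph{$q$-step} the control equal to $q$ before the first jump of $\omega$, and to $0$ from that time on.

\begin{lemma}\label{step}
Let $\ell,\theta>0$ and let $\ww:\T^N\to\R^m$ be Lipschitz. There are a finite set $Q\subset\R^N$ and $t_1>0$ with the following property. For all $i$, $x$ and $|p|\le\ell$ there is $q\in Q$ such that the $q$-step from $x$ satisfies, for every $t\in(0,t_1]$,
\[
\E_i\big[J(t)+w_{\omega(t)}(\gamma(t))\big]\le w_i(x+tq)-t\,p\cdot q+t\big(\beta-H_i(x,p)-(A\ww)_i(x)+2\theta\big).
\]
\end{lemma}

\begin{proof}
Fix $i,x_0,p_0$, and let $q_0$ be a subgradient of $H_i(x_0,\cdot)$ at $p_0$. Then $L_i(x_0,q_0)=p_0\cdot q_0-H_i(x_0,p_0)$. For $0<\lambda<1$,
\[
\lambda p\cdot q_0-H_i(x_0,p)\le\lambda L_i(x_0,q_0)-(1-\lambda)H_i(x_0,p)\to-\infty\quad\text{as }|p|\to\infty .
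\]
So for some $R$, and all $z$ near $x_0$, the concave function $p\mapsto\lambda p\cdot q_0-H_i(z,p)$ is smaller on $\{|p|=R\}$ than at $0$. Its supremum $L_i(z,\lambda q_0)$ is then attained in $\{|p|\le R\}$, and is continuous in $z$ near $x_0$. In addition,
\[
L_i(x_0,\lambda q_0)\le\lambda L_i(x_0,q_0)+(1-\lambda)L_i(x_0,0).
\]
Taking $\lambda$ close to $1$ and $q=-\lambda q_0$, we obtain
\begin{equation}\label{almost}
L_i(z,-q)\le-p\cdot q-H_i(x,p)+\theta
\end{equation}
for $(x,z,p)$ near $(x_0,x_0,p_0)$. By compactness there are a finite set $Q$ and $\rho>0$ such that, for all $i$, $x$ and $|p|\le\ell$, some $q\in Q$ satisfies \eqref{almost} for every $z\in B(x,\rho)$.

Consider this $q$-step, for $t$ so small that $t\max_Q|q|<\rho$. All the error terms below are uniform in $i,x,p$. A jump occurs in $[0,t]$ with probability at most $\Lambda t$, and after it the running cost is bounded. Hence
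\begin{align*}
\E_iJ(t)&\le t\big(\beta-p\cdot q-H_i(x,p)+\theta\big)+O(t^2),\\
\E_i\,w_{\omega(t)}(\gamma(t))&=\E_i\,w_{\omega(t)}(x+tq)+O(t^2).
\end{align*}
Formula \eqref{dynkin}, applied to the constant function $\mathbf e_j$, gives $\PP_i(\omega(t)=j)=\delta_{ij}-t\,a_{ij}(x)+o(t)$. Therefore
\[
\E_i\,w_{\omega(t)}(x+tq)=w_i(x+tq)-t(A\ww)_i(x)+o(t),
\]
and the assertion follows.
\end{proof}

\section{Construction of cycles}\label{construction}

In this section $y$ and $k$ are fixed, $\Phi$ is given by \eqref{Phi}, and $\bb^*=\Phi(y)$. Recall that $b_k^*=0$. Our goal is the following result.

\begin{theorem}\label{cycles}
Let $y\in\A_k$ and $\delta>0$. There is $W>0$ such that, for every bounded stopping time $\sigma$, some cycle $(\Xi,\tau)$ based at $y$ satisfies $\sigma\le\tau\le\sigma+W$ and
\[
\E_i\big[J(\tau)-b^*_i+b^*_{\omega(\tau)}\big]\le\delta,\qquad\PP_i(\omega(\tau)\ne k)\le\delta\qquad\text{for every }i .
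\]
\end{theorem}

Two lemmas are needed, one for each phase of the cycle.

\begin{lemma}\label{wait}
Let $\vv$ be a critical solution, $x$ an initial point, $\sigma$ a bounded stopping time and $\delta>0$. There are a control and a stopping time $\sigma'$ with $\sigma\le\sigma'\le\sigma+1$ and
\[
\E_i\big[J(\sigma')+v_{\omega(\sigma')}(\gamma(\sigma'))\big]\le v_i(x)+\delta\qquad\text{for every }i .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a Lipschitz constant of $\vv$, and let $\theta>0$. We regard $\vv$ as a periodic function and set
\[
w_i(z)=\min_{\zeta\in\R^N}\Big\{v_i(\zeta)+\frac{|z-\zeta|^2}{2\eta}\Big\}.
\]
If $\zeta$ is a minimizer, then $p=(z-\zeta)/\eta$ belongs to $D^-v_i(\zeta)$. Thus $|p|\le\ell$ and $|z-\zeta|\le\ell\eta$, and moreover
\[
w_i(z+\xi)\le w_i(z)+p\cdot\xi+\frac{|\xi|^2}{2\eta}\qquad\text{for all }\xi\in\R^N .
\]
Since $\vv$ is a supersolution, we can fix $\eta$ so small that $\|\ww-\vv\|_\infty\le\theta$ and $H_i(z,p)+(A\ww)_i(z)\ge\beta-\theta$ for all such $i,z,p$. Lemma \ref{step} then gives a finite set $Q$ and $t\in(0,1]$ such that, for each $(z,i)$, some $q$-step from $z$ with $q\in Q$ satisfies
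\begin{equation}\label{onestep}
\E_i\big[J(t)+w_{\omega(t)}(\gamma(t))\big]\le w_i(z)+4\theta t .
\end{equation}
Let $q(z,i)$ be the first such element in a fixed enumeration of $Q$. It is a Borel function of $z$, because so is the left-hand side of \eqref{onestep}, by \eqref{law}.

Starting from $x$, we use on each interval $[nt,(n+1)t)$ the $q(\gamma(nt),\omega(nt))$-step. By \eqref{onestep} and the concatenation property (P3) of the Appendix,
\[
J(nt)+w_{\omega(nt)}(\gamma(nt))-4\theta nt,\qquad n\ge0,
\]
is a supermartingale. Stopping it at the bounded time $\sigma'=t\lceil\sigma/t\rceil$, we get
\[
\E_i\big[J(\sigma')+v_{\omega(\sigma')}(\gamma(\sigma'))\big]\le v_i(x)+2\theta+4\theta(1+\sup\sigma).
\]
It remains to take $\theta$ small.
\end{proof}

For the second phase we use the terminal cost $\mathbf g=\bb^*+\one-\mathbf e_k$, which penalizes an arrival with an index other than $k$.

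\begin{lemma}\label{return}
For every $\delta>0$ there is $W_0>0$ with the following property. Given an initial point $x$, a control and a bounded stopping time $\sigma$, one can change the control from time $\sigma$ on so as to obtain an arc $(\Xi,\tau)$ from $x$ to $y$ with $\sigma\le\tau\le\sigma+W_0$ and
\[
\E_i\big[J(\tau)+g_{\omega(\tau)}\big]\le\E_i\big[J(\sigma)+\Phi_{\omega(\sigma)}(\gamma(\sigma))\big]+\delta\qquad\text{for every }i .
\]
\end{lemma}

\begin{proof}
Let $V_i(x)$ be the infimum of $\E_i[J(\tau)+g_{\omega(\tau)}]$ over the bounded arcs from $x$ to $y$. We prove the statement with $V$ in place of $\Phi$, and then show that $V=\Phi$.

\emph{Step 1.} Since $\mathbf g\ge\Phi(y)$, Proposition \ref{lower} gives $V\ge\Phi$. Moving to $y$ along a segment at speed $r$, we see that $V$ is bounded above. Given $x$ and $z$, we can go from $x$ to $z$ at speed $r$ in time $t=\operatorname{dist}(x,z)/r$, and continue with an almost optimal arc for $V_{\omega(t)}(z)$. This yields
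\[
V_i(x)\le Ct+\E_iV_{\omega(t)}(z)\le V_i(z)+(C+2\Lambda\|V\|_\infty)\,t,
\]
so $V$ is Lipschitz.

\emph{Step 2.} For $\eta>0$, choose a finite set $Y\subset\T^N$ and a Borel map $q:\T^N\to\R^N$ with $|q(z)|\le r$ and $z+\eta q(z)\in Y$ for all $z$. For each $z\in Y$ and each $j$, fix a bounded arc which is $\delta/2$-optimal for $V_j(z)$. Let $W_0-\eta$ be a common bound for the durations of these finitely many arcs.

On $[\sigma,\sigma+\eta)$ we use the velocity $q(\gamma(\sigma))$. Afterwards we follow the arc fixed for $(\gamma(\sigma+\eta),\omega(\sigma+\eta))$. By (P3) and Step 1,
\[
\E_i\big[J(\sigma,\tau)+g_{\omega(\tau)}\mid\F_\sigma\big]\le V_{\omega(\sigma)}(\gamma(\sigma))+C'\eta+\delta/2,
\]
where $C'$ depends only on the system and on $V$. Choosing $\eta$ with $C'\eta\le\delta/2$, we get the statement for $V$.

\emph{Step 3.} As $\delta$ is arbitrary, Step 2 shows that
\[
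V_i(x)\le\E_i\big[J(t)+V_{\omega(t)}(\gamma(t))\big]
\]
for every control and every $t>0$. Let $V_i$ be differentiable at $x$. We apply Lemma \ref{step} with $\ww=V$ and $p=DV_i(x)$, divide by $t$ and let $t\to0$. This gives
\[
H_i(x,DV_i(x))+(AV)_i(x)\le\beta+2\theta\qquad\text{for every }\theta>0 .
\]
Hence $V$ is a critical subsolution. The choice $\tau=0$ gives $V_k(y)\le g_k=0$, and therefore $V\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
By Proposition \ref{Phisol} we can apply Lemma \ref{wait} with $\vv=\Phi$, $x=y$ and $\delta/2$. We then apply Lemma \ref{return} at the time $\sigma'$, again with $\delta/2$. We obtain a cycle with $\sigma\le\tau\le\sigma+1+W_0$ and $\E_i[J(\tau)+g_{\omega(\tau)}]\le b_i^*+\delta$, that is,
\[
\E_i\big[J(\tau)-b_i^*+b^*_{\omega(\tau)}\big]+\PP_i(\omega(\tau)\ne k)\le\delta .
\]
The first term is nonnegative by Proposition \ref{lower}, so both terms are at most $\delta$. The number $W=1+W_0$ does not depend on $\sigma$.
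\end{proof}

\section{Dynamical characterization of the Aubry set}\label{charact}

Our first main theorem concerns a single index. When $A(y)$ is irreducible, Proposition \ref{aubry} shows that its conditions hold for one $k$ if and only if they hold for all $k$, and if and only if $y\in\A$.

\begin{theorem}\label{main1}
Let $\eps>0$, $y\in\T^N$ and $k\in\{1,\dots,m\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $y\in\A_k$.
\item[(ii)] We have
\[
\inf\ \E_k\Big[\int_0^\tau\big(L_{\omega(s)}(\gamma(s),-\Xi(s))+\beta\big)\,ds\Big]=0,
\]
the infimum being over the cycles based at $y$ with $\tau\ge\eps$ and $\omega(\tau)=k$ a.s.
\item[(iii)] For every $\bb\in F_\beta(y)$ we have $\inf\E_k[J(\tau)-b_k+b_{\omega(\tau)}]=0$, the infimum being over the bounded cycles based at $y$ with $\tau\ge\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{lower}, all the infima are nonnegative. If $y\notin\A_k$, take a critical subsolution $\uu$ with $u_k$ strict at $y$. The same proposition shows that the infimum in (ii), and the one in (iii) for $\bb=\uu(y)$, are at least $c\,(\eps\wedge1)$. So each of (ii) and (iii) implies (i).

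Assume (i). Let $0<\delta\le1/2$, and let $(\Xi,\tau)$ be the cycle of Theorem \ref{cycles} for $\sigma\equiv\eps$. If $\bb\in F_\beta(y)$, then $b_j-b_k\le b_j^*$ for all $j$ by \eqref{Phi}. Hence $\E_k[J(\tau)-b_k+b_{\omega(\tau)}]\le\delta$, which proves (iii).

To prove (ii) we repeat this cycle, in the manner of \cite[Section 4]{ISZ}, until it ends with the index $k$. Let $\phi$ denote the shift, and put $\tau^0=0$, $\tau^{n+1}=\tau^n+\tau\circ\phi_{\tau^n}$. We restart the control $\Xi$ at each $\tau^n$. Since $n\eps\le\tau^n\le n(\eps+W)$, this defines a control on $[0,\infty)$, and $\gamma(\tau^n)=y$ a.s.

Let $n^*$ be the first $n\ge1$ with $\omega(\tau^n)=k$. By (P3) we have $\PP_i(n^*>n)\le\delta^n$, so that $\E_in^*\le2$ and $\tau^{n^*}$ is integrable. Again by (P3), $J(\tau^n)+b^*_{\omega(\tau^n)}-n\delta$ is a supermartingale. We stop it at $n^*\wedge n$ and let $n\to\infty$. Fatou's lemma applies because $J(\tau^{n^*\wedge n})\ge-C\tau^{n^*}$, and gives $\E_kJ(\tau^{n^*})\le2\delta$.
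\end{proof}

The second form of the characterization uses characteristic vectors. For $0\le S<\infty$ and $S\le T\le\infty$ we set
\[
h(y;S,T)=\inf\ \E_\ba J(\tau),
\]
where the infimum is over the bounded cycles based at $y$ with $S\le\tau\le T$, and over their characteristic vectors $\ba$. By \eqref{charid} and Proposition \ref{lower}, $h\ge0$.

\begin{theorem}\label{main2}
Let $\eps>0$ and $y\in\T^N$. The following are equivalent.
\begin{itemize}
\item[(i)] $y\in\A$.
\item[(ii)] $\displaystyle\lim_{W\to\infty}\ \sup_{S\ge0}\ h(y;S,S+W)=0$.
\item[(iii)] $h(y;\eps,\infty)=0$.
\item[(iv)] There is no $c>0$ such that $\E_\ba J(\tau)\ge c\,\E_\ba[\tau\wedge1]$ for all the cycles based at $y$ and all their characteristic vectors.
\end{itemize}
\end{theorem}

\begin{proof}
If $y\in\A$, then $y\in\A_k$ for some $k$. Theorem \ref{cycles} with $\sigma\equiv S$, together with \eqref{charid} for $\bb=\bb^*$, gives $h(y;S,S+W)\le\delta$ for every $S$. So (i) implies (ii). It is clear that (ii) implies (iii) and that (iii) implies (iv).

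If $y\notin\A$, some critical subsolution $\uu$ has all its components strict at $y$. We apply Proposition \ref{lower} to each index and use \eqref{charid} with $\bb=\uu(y)$. This shows that (iv) fails.
\end{proof}

In particular, any sequence of cycles whose actions tend to zero, and whose durations do not tend to zero in probability, forces the base point to lie in $\A$.

\begin{rem}\label{mean}
A lower bound on the \emph{mean} duration would not do. Let $y$ be any point, in $\A$ or not, with $a_{ii}(y)>0$ for all $i$. Critical solutions exist by Propositions \ref{aubry} and \ref{Phisol}. Lemma \ref{wait}, followed by a return along a segment, therefore gives for every $S$ a bounded cycle based at $y$ with $\tau\ge S$ and $\E_iJ(\tau)\le C$, where $C$ is independent of $S$.

Now rest at $y$ for a time $\eta$. Stop if no jump has occurred, and otherwise run that cycle. For the resulting cycle and every $i$,
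\[
\E_iJ(\tau)\le C'\eta,\qquad\E_i\tau\ge\big(1-e^{-a_{ii}(y)\eta}\big)S .
\]
The action can thus tend to zero while the mean duration tends to infinity.
\end{rem}

\section{Return times known in advance}\label{sharp}

We now show that the freedom in the choice of the return time cannot be reduced. Let $A$ be any constant irreducible coupling matrix. Set $\chi_1=1$, $\chi_2=\dots=\chi_m=-1$ and
\begin{equation}\label{example}
H_i(x,p)=\tfrac12|p|^2-\chi_i\,p_1,\qquad\text{so that}\qquad L_i(x,-q)=\tfrac12\big|q-(\chi_i,0,\dots,0)\big|^2 .
\end{equation}
Let $\pi$ be the positive probability vector with $\pi A=0$. If $\uu$ is a subsolution of \eqref{HJ}, then multiplying by $\pi_i$, summing and integrating gives
\[
\tfrac12\sum_i\pi_i\int_{\T^N}|Du_i|^2\,dx\le\alpha .
\]
Since $\uu=0$ is a solution at level $0$, we get $\beta=0$. A critical subsolution is then a constant vector $\bb$ with $A\bb\le0$. From $\pi A\bb=0$ we deduce $A\bb=0$, so $\bb$ is a multiple of $\one$. All critical subsolutions are solutions, and
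\[
\A=\T^N,\qquad F_\beta(y)=\R\one\quad\text{for every }y .
\]

\begin{theorem}\label{obstr}
Consider the system \eqref{example}, and let $0<\eps\le T<\infty$. There is $c>0$ such that, if $(\Xi,\tau)$ is a cycle based at any point and $\sigma$ is a bounded stopping time with
\[
\sigma+\eps\le\tau\le\sigma+T\quad\text{a.s.},
\]
then $\E_iJ(\tau)\ge\E_iJ(\sigma,\tau)\ge c$ for every $i$.
\end{theorem}

\begin{proof}
The first inequality holds because $L_i+\beta\ge0$. For the second we may assume $\eps\le1/2$. Put $Z(\omega,t)=\int_0^t\chi_{\omega(s)}\,ds$ and
\[
G_\pm=\big\{\omega\ \big|\ |Z(\omega,t)\mp\eps/2|<\eps/4\text{ for all }t\in[\eps,T]\big\}.
\]
We claim that $\mu:=\min_{j,\pm}\PP_j(G_\pm)>0$. By irreducibility, a path can move from any index to the index $1$, or to the index $2$, in an arbitrarily short time, using only jumps of positive rate. Alternating between these two indices, we find a path starting at $j$, with finitely many such jumps, for which $Z(\omega,t)$ is as close as we wish to $\pm\min\{t,\eps/2\}$, uniformly on $[0,T]$. This path lies in $G_\pm$, and stays there when its jump times are slightly changed. The claim follows from \eqref{law}.

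Let $y$ be the base point, and let $z\in\T^1$ be the first coordinate of $y-\gamma(\sigma)$. The two intervals $\pm[\eps/4,3\eps/4]$ are at distance $\eps/2$ from each other in $\T^1$. So one of them is at distance at least $\eps/4$ from $z$, and we can choose its sign in an $\F_\sigma$-measurable way. By the strong Markov property, with probability at least $\mu$ the shifted path $\phi_\sigma\omega$ belongs to the set $G_\pm$ having this sign.

Since $\gamma(\tau)=y$, the first component $\Xi_1$ of the control satisfies
\[
\int_\sigma^\tau\big(\Xi_1(s)-\chi_{\omega(s)}\big)\,ds\equiv z-Z(\phi_\sigma\omega,\tau-\sigma)\pmod 1\qquad\text{a.s.}
\]
On the event just described, the left-hand side has therefore modulus at least $\eps/4$. The Cauchy--Schwarz inequality gives $J(\sigma,\tau)\ge\eps^2/(32T)$ there. We can take $c=\mu\eps^2/(32T)$.
\end{proof}

Taking $T=\eps$ and $\sigma=\tau-\eps$, we obtain:

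\begin{corollary}\label{false}
For the system \eqref{example} we have $\A=\T^N$. Nevertheless, for every $\eps>0$ there is $c>0$ such that $\E_\ba J(\tau)\ge c$ for every probability vector $\ba$ and every bounded cycle with $\tau\gg\eps$. This applies in particular to all cycles of deterministic duration $t\ge\eps$.
\end{corollary}

\begin{rem}
Corollary \ref{false} contradicts the assertion, in Theorems 5.3 and 5.4 of \cite{ISZ}, that the infimum vanishes on $\A$. It also contradicts Theorem 5.1 there, since every $\bb$ with $\max_{i,j}|b_i-b_j|\le c$ satisfies the inequalities in that statement. The numbering is that of the arXiv version.

The gap is in Proposition 4.1 of that paper, according to which the property $\tau\gg\delta$ on $\{\omega(0)=i\}$ passes to the iterates of $\tau$. Let $\tau$ equal $\delta$ on $\{\omega(0)=i\}$ and $0$ elsewhere. On $\{\omega(0)=i\}$, the iterate $\tau+\tau\circ\phi_\tau$ is at most $\delta$ exactly when $\omega(\delta)\ne i$, and this is not known at time $0$.

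The notion $\gg$ can be retained if the notice is allowed to be short. Appending a rest of duration $\eta$ to a cycle changes $\E_i[J(\tau)+b_{\omega(\tau)}]$ by $O(\eta)$. Hence in Theorem \ref{main1}(iii) and Theorem \ref{main2}(iii) one may require, in addition, that $\tau\gg\eta$ for some $\eta>0$ depending on the cycle.
\end{rem}

\begin{rem}
The obstruction is stable. Keep $A$, and replace the Hamiltonians \eqref{example} by ones satisfying (H1)--(H3) at uniform distance at most $\nu$ from them. The Lagrangians and the critical value change by at most $\nu$, so $\E_iJ(\sigma,\tau)\ge c-2\nu T$. By Proposition \ref{compact} and stability, the new critical subsolutions approach $\R\one$ uniformly as $\nu\to0$. Proposition \ref{lower} then gives $\E_iJ(\sigma)\ge-o(1)$. For small $\nu$, the cycles of Theorem \ref{obstr} thus have action at least $c/2$ at every point, although the Aubry set is nonempty.
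\end{rem}

We can now decide which time windows detect the Aubry set.

\begin{theorem}\label{windows}
Fix $N\ge1$ and $m\ge2$, and let $\mathcal W$ be a nonempty family of intervals $[S,T]$ with $0\le S\le T<\infty$. The equivalence
\[
y\in\A\iff\inf_{[S,T]\in\mathcal W}h(y;S,T)=0
\]
holds for every system and every $y$ if and only if
\[
\inf_{\mathcal W}S>0\qquad\text{and}\qquad\sup_{\mathcal W}\,(T-S)=+\infty .
\]
\end{theorem}

\begin{proof}
The two conditions are sufficient by (iv) and (ii) of Theorem \ref{main2}.

If $\inf S=0$, the cycles resting at $y$ for a time $S$ show that the infimum vanishes at every point. But there are systems with $\A\ne\T^N$. Take $H_i=|p|^2-\sin^2(\pi x_1)$ for all $i$. Where $x_1=0$, a subsolution satisfies $(A\uu)_i\le\alpha$ for all $i$, and $(A\uu)_i\ge0$ for its largest component. So $\beta=0$, and $\uu=0$ is strict wherever $x_1\ne0$.

Suppose finally that $\eps=\inf S>0$ and $W=\sup(T-S)<\infty$. If $\tau$ takes values in some $[S,T]\in\mathcal W$, then $\sigma\equiv S-\eps$ satisfies $\sigma+\eps\le\tau\le\sigma+\eps+W$. By Theorem \ref{obstr}, for the system \eqref{example} the infimum is positive at every point of $\A=\T^N$.
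\end{proof}

\section{Nonexistence of regular subsolutions}\label{regular}

The example of this section couples a rotation with a pendulum. The rotation spreads the Aubry set over the whole torus, while the pendulum forces a corner.

\begin{theorem}\label{nosmooth}
Let $N\ge1$ and $m\ge2$, and consider the system given by
\begin{align*}
H_1&=\tfrac12|p|^2+p_1,&(A\uu)_1&=\tfrac18\Big(u_1-\tfrac1{m-1}\sum_{j\ge2}u_j\Big),\\
H_j&=\tfrac12|p|^2-2\sin^2(\pi x_1),&(A\uu)_j&=\tfrac18(u_j-u_1),\qquad j\ge2 .
\end{align*}
Then $\A=\T^N$, and every critical subsolution fails to be differentiable at some point of $\A$. In particular there is no critical subsolution of class $C^1$.
\end{theorem}

\begin{proof}
We first take $N=1$ and $m=2$. Since $\uu=0$ is a subsolution at level $0$, we have $\beta\le0$. Let $\uu$ be a critical subsolution and $w=(u_1-u_2)/8$. Almost everywhere,
\begin{equation}\label{two}
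\tfrac12(u_1')^2+u_1'\le\beta-w,\qquad\tfrac12(u_2')^2\le2\sin^2(\pi x)+\beta+w .
\end{equation}

\emph{Step 1: $|\beta\pm w|\le1/6$.} Integrating the first inequality gives $\min w\le\beta$. The second gives $w(0)\ge-\beta$, by continuity. So both $\beta$ and $-\beta$ are values of $w$, and $|\beta\pm w|\le\theta:=\osc w$, where $\osc=\max-\min$.

From \eqref{two} we get $u_1'\le\theta$ and $|u_2'|\le\sqrt{4+2\theta}\le2+\theta/2$. By periodicity, $\osc u_1\le\theta$ and $\osc u_2\le1+\theta/4$. Hence $8\theta\le1+5\theta/4$, that is, $\theta\le4/27<1/6$.

\emph{Step 2: the first equation holds with equality.} Set
\[
f=-1+\sqrt{1+2(\beta-w)} .
\]
Then $H_1(f)=\beta-w$, $|f|\le1/5$ and $u_1'\le f$ a.e. So $\kappa:=\int_0^1f\,dx$ lies in $[0,1/5]$.

Suppose $\kappa>0$, and let $\psi$ be a periodic function with $\psi'=f-\kappa-u_1'$. Since $\psi'\ge-\kappa$, we have $\osc\psi\le\kappa$, and we can normalize $\psi$ so that $\kappa\le\psi\le2\kappa$. Now
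\[
H_1(u_1'+\psi')=H_1(f)-\kappa\,(1+f-\kappa/2)\le\beta-w-\kappa/2 .
\]
Replacing $u_1$ by $u_1+\psi$ raises $w$ by an amount between $\kappa/8$ and $\kappa/4$. Thus $(u_1+\psi,u_2)$ satisfies the first inequality at level $\beta-\kappa/4$ and the second at level $\beta-\kappa/8$. This contradicts the minimality of $\beta$. Therefore $\kappa=0$ and $u_1'=f$, so $u_1$ is a $C^1$ solution of the first equation.

\emph{Step 3: $\uu$ is a solution.} By Step 2, the second component of any critical subsolution is determined by the first. If $u_2$ failed the supersolution test somewhere, Lemma \ref{bump} would give another critical subsolution with the same first component. So $\uu$ is a solution. In particular no component of a critical subsolution is strict at any point, and $\A=\T^1$.

\emph{Step 4: $u_2$ is not everywhere differentiable.} Otherwise, by Step 3,
\[
(u_2')^2=4\sin^2(\pi x)+2(\beta+w)\quad\text{at every point.}
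\]
By Step 1, $(u_2')^2\ge2/3$ on $[1/6,5/6]$ and $(u_2')^2\le4/3$ on $[-1/6,1/6]$. By Darboux's theorem, $u_2'$ has constant sign on the first interval. Estimating the same increment along the two intervals, we find
\[
\tfrac23\sqrt{2/3}\le|u_2(5/6)-u_2(1/6)|\le\tfrac13\sqrt{4/3},
\]
which is false.

\emph{Step 5: general $N$ and $m$.} Given a subsolution $\uu$, let $\bar u_1$ and $\bar u_2$ be the means of $u_1$ and of $\frac1{m-1}\sum_{j\ge2}u_j$ over the variables $x_2,\dots,x_N$. By Jensen's inequality, $(\bar u_1,\bar u_2)$ is a subsolution of the one-dimensional system at the same level. Conversely, a subsolution $(v_1,v_2)$ of that system gives the subsolution $(v_1,v_2,\dots,v_2)$, depending on $x_1$ only. The two critical values therefore agree.

If a critical subsolution $\uu$ had a component strict at some point, so would $(\bar u_1,\bar u_2)$, against Step 3. If $\uu$ were differentiable everywhere, so would be $\bar u_2$, by dominated convergence, against Step 4.
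\end{proof}

\appendix

\section{Random setting}\label{random}

We use the path space of \cite{MSTY}, with a law that depends on the control. Let $\D$ be the space of c\`adl\`ag paths $\omega:[0,\infty)\to\{1,\dots,m\}$, and let $\F_t$ be the $\sigma$-algebra generated by $\omega(s)$, $s\le t$. Stopping times refer to this filtration. For a finite stopping time $\sigma$, the shift is $\phi_\sigma\omega=\omega(\sigma(\omega)+\cdot)$.

A \emph{control} is an adapted process $\Xi$ on $\D$ with c\`adl\`ag paths in $\R^N$, bounded on $\D\times[0,T]$ for every $T$. Since $\omega(0)$ is $\F_0$-measurable, controls and stopping times can be prescribed separately for each initial index.

Given $x$ and $\Xi$, put $\gamma(t)=x+\int_0^t\Xi\,ds$. The probability $\PP_i=\PP_i^{x,\Xi}$ is the law of the jump process which starts at $i$ and has the predictable rates $-a_{\omega(t-)\,l}(\gamma(t))$, $l\ne\omega(t-)$. It is constructed one jump after another, and there is no explosion because the total rate is at most $\Lambda$. Explicitly, the paths which visit $i=i_0,i_1,\dots,i_n$ during $[0,T]$, with jumps at the times $t_1<\dots<t_n$, carry the measure
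\begin{equation}\label{law}
\prod_{l=1}^n\big(-a_{i_{l-1}i_l}(\gamma(t_l))\big)\,\exp\Big(-\int_0^Ta_{\omega(s)\omega(s)}(\gamma(s))\,ds\Big)\,dt_1\cdots dt_n .
\end{equation}
For constant $A$ this does not depend on $x$ and $\Xi$, and is the law of the Markov chain used in \cite{MSTY}, \cite{ISZ}. We need the following standard properties of jump processes with bounded predictable rates; see \cite{J}, \cite{Da}.

\begin{itemize}
\item[(P1)] The probability of having no jump in $[0,t]$ is at least $e^{-\Lambda t}\ge1-\Lambda t$.

\item[(P2)] \emph{Dynkin's formula.} For $\varphi\in C^1(\T^N;\R^m)$ and a bounded stopping time $\tau$,
\begin{equation}\label{dynkin}
\E_i\,\varphi_{\omega(\tau)}(\gamma(\tau))=\varphi_i(x)+\E_i\int_0^\tau\big(D\varphi_{\omega(s)}(\gamma(s))\cdot\Xi(s)-(A\varphi)_{\omega(s)}(\gamma(s))\big)\,ds .
\end{equation}
This is the chain rule between jumps, together with the compensation of the jumps.

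\item[(P3)] \emph{Concatenation.} Let $\sigma$ be a bounded stopping time. Let $\Xi^z$ be controls depending measurably on $z\in\T^N$, with bounds uniform in $z$. The process equal to $\Xi(s)$ for $s<\sigma$, and to $\Xi^{\gamma(\sigma)}(\phi_\sigma\omega)(s-\sigma)$ for $s\ge\sigma$, is a control. Its law agrees with $\PP_i^{x,\Xi}$ on $\F_\sigma$. Given $\F_\sigma$, the path $\phi_\sigma\omega$ has the law $\PP^{z,\Xi^z}_{\omega(\sigma)}$, with $z=\gamma(\sigma)$. These two facts express the factorization of \eqref{law} at time $\sigma$. Finally, if $\tau^z$ are stopping times depending measurably on $z$, then $\sigma+\tau^{\gamma(\sigma)}(\phi_\sigma\omega)$ is a stopping time.
\end{itemize}

\end{document}
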